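\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\al}{\alpha}
\newcommand{\kk}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Dl}{\Delta}
\newcommand{\ld}{\lambda}
\newcommand{\nb}{\nabla}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newcommand{\wick}[1]{{:}#1{:}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
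\numberwithin{equation}{section}

\title[A short proof of the large torus limit for the DAM]{A short proof of the large torus limit for the two-dimensional dispersive Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Tzvetkov proved that the solution of the two-dimensional dispersive Anderson model, with noise and initial data periodized at scale $L$, converges locally and in probability to the solution on the plane as $L\to\infty$. We give a short proof of this theorem, with the same hypotheses and in the same topologies. A cutoff of the solution on the plane solves the periodic equation up to a polynomially small error. One $L^2$ stability estimate, applied three times, shows that the periodic solution stays close to this cutoff in $H^s$ for every $s<2$. The argument uses no periodic weights, Strichartz estimates, or modified energies. It also gives almost sure convergence along integer periods.
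\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Dispersive Anderson model}

The dispersive Anderson model (DAM) is the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{DAMu}
i\dt u=\Dl u+\xi u-\ld|u|^{p-1}u ,
\end{equation}
whose potential $\xi$ is a real white noise in the space variable. We work in dimension two, with $p\ge2$ and $\ld\ge0$.

On a fixed torus, Debussche and Weber \cite{DW} solved \eqref{DAMu} globally for $p\le3$ by means of an exponential change of unknown, which Hairer and Labb\'e \cite{HL} had applied to the parabolic problem. Tzvetkov and Visciglia \cite{TV1,TV2} removed the restriction on $p$. On the plane, Debussche and Martin \cite{DM} treated $p<2$, and Debussche, Liu, Tzvetkov, and Visciglia \cite{DLTV} treated $p\ge2$. A theory of energy solutions on the plane is due to Mouzard and Zachhuber \cite{MZ}.

Liu and Tzvetkov \cite{LT} linked the two settings by proving that the dynamics on $\T_L^2=(\R/L\Z)^2$ converges to the dynamics on $\R^2$ as $L\to\infty$. The obstacle is that the norms of the noise on $\T^2_L$ diverge with $L$. They overcome it by developing weighted Besov spaces on $\T_L^2$ and redoing the global theory in these spaces uniformly in $L$, including Strichartz estimates and modified energies. They then compare the mollified dynamics on the torus and on the plane. We know of no other proof of their theorem.

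The purpose of this paper is to show that a uniform global theory on tori is not needed. The bounds on the periodic solution can be inherited from the solution on the plane by a continuity argument.

\subsection{Setup and the main result}\label{SUB:main}

We use the setting of \cite{LT}. For $L\ge1$, put
\[
Q_L=[-\tfrac L2,\tfrac L2)^2,\qquad \Pi_Lf=\sum_{k\in\Z^2}f(\cdot+Lk).
\]
The periodized noise is defined by $(\xi_L,f)=(\xi,\mathbf 1_{Q_L}\Pi_Lf)$. It is a white noise on $\T^2_L$ which agrees with $\xi$ on $Q_L$.

Let $G$ be a real radial function, smooth away from the origin, equal to $\pm\frac1{2\pi}\log|x|$ for $|x|\le\frac18$ and to $0$ for $|x|\ge\frac14$. Then $\Dl G=\pm\delta_0+\varphi$, where $\varphi$ is smooth and supported in $\{|x|\le\frac14\}$. (The plus sign is the one that cancels $\xi$ in the change of unknown below. The minus sign is written in \cite{DLTV,LT}, and the proof covers both.) Set
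\[
Y=G*\xi,\qquad Z=\wick{|\nb Y|^2}-\varphi*\xi ,
\]
where the Wick square acts on a real test function $f$ as the double Wiener--It\^o integral
\[
(\wick{|\nb Y|^2},f)=\iint\Big(\int_{\R^2}\nb G(x-z_1)\cdot\nb G(x-z_2)f(x)\,dx\Big)\xi(dz_1)\xi(dz_2).
\]
The same formulas with $\xi_L$ in place of $\xi$ define $Y_L$ and $Z_L$. In the unknowns $v=e^Yu$ and $v_L=e^{Y_L}u_L$, the renormalized equations on $\R^2$ and on $\T^2_L$ are
\begin{align}
i\dt v&=\Dl v-2\nb Y\cdot\nb v+Zv-\ld|e^{-Y}v|^{p-1}v, & v(0)&=v_0,\label{DAM}\\
i\dt v_L&=\Dl v_L-2\nb Y_L\cdot\nb v_L+Z_Lv_L-\ld|e^{-Y_L}v_L|^{p-1}v_L, & v_L(0)&=\Pi_Lv_0.\label{DAML}
\end{align}
Both are understood in the sense of distributions.

Write $\|f\|_{H^s_\mu(\R^2)}=\|\jb{x}^\mu f\|_{H^s(\R^2)}$, and let $v_0\in H^2_{\mu_0}(\R^2)$ with $\mu_0>1$. The theorem compares the following two objects. The first is the solution given by \cite[Theorem~1.2]{DLTV}: almost surely, \eqref{DAM} has a unique global solution $v$ such that
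\begin{equation}\label{classv}
\text{for every $1<s<2$ there is $\mu>0$ with } v\in C(\R_+;H^s_\mu(\R^2)).
\end{equation}
The second is the global solution $v_L$ of \eqref{DAML} which, almost surely, belongs to $C(\R_+;H^s(\T_L^2))$ for all $s<2$; see \cite{TV2} and \cite[Theorem~1.1]{LT}. We use nothing about $v$ and $v_L$ beyond the equations and these qualitative properties. In particular, no bound on $v_L$ is assumed. Even the existence of $v_L$, for the times and on the events where it is used, follows from our estimates (Remark~\ref{RMK:exist}).

For an open set $U\subset\R^2$, let $H^s(U)$ be the space of restrictions of $H^s(\R^2)$ functions, with the quotient norm. We give $C(\R_+;H^s(U))$ the topology of uniform convergence on bounded time intervals.

\begin{theorem}\label{THM:main}
Assume that $p\ge2$, $\ld\ge0$, $\mu_0>1$, and $v_0\in H^2_{\mu_0}(\R^2)$. Let $v$ and $v_L$, for real $L\ge1$, be the above solutions of \eqref{DAM} and \eqref{DAML}. If $0\le s<2$ and $U\subset\R^2$ is bounded and open, then
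\[
v_L\longrightarrow v\quad\text{in } C(\R_+;H^s(U))
\]
in probability as $L\to\infty$. Along integer values of $L$, the convergence is almost sure.
\end{theorem}

The convergence in probability is \cite[Theorem~1.2]{LT}. The last assertion answers the question of \cite[Remark~1.4]{LT} for integer periods.

The proof rests on three observations.

\smallskip\noindent
(1) \emph{The two equations coincide on a box of size comparable to $L$}, because $G$ has compact support. Hence a cutoff $w_L$ of $v$ at scale $L$ solves \eqref{DAML} up to an error bounded by a negative power of $L$.

\smallskip\noindent
(2) \emph{We can afford any fixed power of the size of the noise.} With high probability, the relevant norms of $Y_L$, $e^{\pm Y_L}$, and $Z_L$ are at most $K=e^{C\sqrt{\log L}}=L^{o(1)}$. It is therefore enough to keep $K$ out of the exponent in Gronwall's inequality. This is automatic in $L^2(e^{-2Y_L}dx)$, where the linear part of the equation is symmetric and the exponent involves only the supremum of $e^{-Y_L}|v_L|$ and $e^{-Y_L}|w_L|$.

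\smallskip\noindent
(3) \emph{The same $L^2$ estimate propagates regularity.} We compare $v_L$ with its initial value, and then with its own time translates. This shows that $v_L$ is almost Lipschitz in time with values in $L^2$. The equation converts this into almost two derivatives in space, at the cost of a power of $K$.

\smallskip
Thus, as long as $e^{-Y_L}v_L$ stays bounded, $v_L-w_L$ is polynomially small in $L^2$ and of size $L^{o(1)}$ in a Sobolev space above $H^s$. By interpolation it is polynomially small in $H^s$. This keeps $e^{-Y_L}v_L$ bounded and closes the argument.

\begin{remark}
The ingredients have the following origins. The estimate of differences in $L^2(e^{-2Y}dx)$ goes back to \cite{DW} and is also used in \cite{LT}. In \cite{DW}, a polynomial gain is played against subpolynomial losses in the mollification parameter; we do this in the parameter $L$. Using a truncated Euclidean solution as an approximate solution on a torus is familiar for the deterministic NLS \cite{IP,KVZ}. Obtaining space regularity from time regularity is Kato's method \cite{Kato}, and a fractional version is due to Pecher \cite{Pec}. For white noise potentials, estimates on $\dt v$ are used in this way in \cite{DW,CM,MZ}. The computations in Sections~\ref{SEC:tools} and~\ref{SEC:sto} are standard, and similar ones appear in \cite{BCD,HL,LT}. Our contribution is the combination (1)--(3).
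\end{remark}

\begin{remark}
The proof gives a polynomial rate of convergence on the whole torus; see \eqref{rate}. It does not use the sign of $\ld$, and it applies to any $p\ge1$ for which solutions in the above classes exist. We do not reprove the other results of \cite{LT}, such as the bounds for general periodic data or the parabolic analogue of Theorem~\ref{THM:main}.
\end{remark}

\subsection{Notations}

We write $\jb{x}=(1+|x|^2)^{1/2}$ and $C_TX=C([0,T];X)$. Function spaces are over $\T_L^2$, with unnormalized Lebesgue measure, unless another domain is shown. The pairing $(f,g)$ extends $\int f\bar g\,dx$. Implicit constants are deterministic and never depend on $L$.

Fix a smooth real radial function $\psi$ with $\psi(\zeta)=1$ for $|\zeta|\le1$ and $\psi(\zeta)=0$ for $|\zeta|\ge2$. For dyadic $N\ge1$, let $P_N$ be the Fourier multiplier with symbol $\psi_N$, where $\psi_1=\psi$ and $\psi_N=\psi(\cdot/N)-\psi(2\cdot/N)$ for $N\ge2$. We set
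\[
\|f\|_{H^a}=\|(1-\Dl)^{a/2}f\|_{L^2},\qquad \|f\|_{\CC^a}=\sup_NN^a\|P_Nf\|_{L^\infty}.
\]
The second quantity is the $\CC^a(\R^2)$ norm of the periodic extension of $f$. For $0<a<1$ it is therefore equivalent to the H\"older norm, uniformly in $L$.

\subsection{Organization of the paper}

Section~\ref{SEC:tools} collects elementary inequalities, and Section~\ref{SEC:sto} bounds the noise. Section~\ref{SEC:stab} contains the deterministic stability theory, which is the core of the argument. Theorem~\ref{THM:main} is proved in Section~\ref{SEC:limit}.

\section{Basic tools}\label{SEC:tools}

We check that a few standard inequalities hold uniformly in $L\ge1$.

The function $P_Nf$ is unchanged by the multiplier $\psi(\cdot/(2N))$, whose kernel on $\T_L^2$ is $O(1)$ in $L^1$ and $O(N^2)$ in $L^\infty$. H\"older's inequality gives
\begin{equation}\label{bern}
\|P_Nf\|_{L^\infty}\les N^{2/q}\|P_Nf\|_{L^q},
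\end{equation}
uniformly in $1\le q\le\infty$. Taking $q=2$ and summing over $N$, we get $\|f\|_{L^\infty}\les\|f\|_{H^{3/2}}$.

If $\phi$ is smooth and supported in the interior of $Q_L$, then for $0\le a\le2$,
\begin{equation}\label{transfer}
\|\Pi_L(\phi f)\|_{H^a}\les\|\phi\|_{W^{2,\infty}(\R^2)}\|f\|_{H^a(\R^2)},\qquad
\|\phi g\|_{H^a(\R^2)}\les\|\phi\|_{W^{2,\infty}(\R^2)}\|g\|_{H^a}.
\end{equation}
This follows from the Leibniz rule for $a=0,2$ and from interpolation in between.

For $\nu>1$, the sum $\sum_k\jb{x+Lk}^{-2\nu}$ is bounded uniformly in $x$ and $L$. The Cauchy--Schwarz inequality in $k$ therefore yields
\begin{equation}\label{per}
\|\Pi_Lf\|_{L^2}\les\|\jb{x}^\nu f\|_{L^2(\R^2)}.
\end{equation}

\begin{lemma}\label{LEM:prod}
If $a+b>0$ and $c<\min(a,b,a+b)$, then $\|fg\|_{H^c}\les\|f\|_{\CC^a}\|g\|_{H^b}$.
\end{lemma}

\begin{proof}
Normalize both norms on the right to be $1$, and write $fg=\sum P_{N_1}f\,P_{N_2}g$. Each term has $L^2$ norm $\les N_1^{-a}N_2^{-b}$. Its frequencies have size $\les N=\max(N_1,N_2)$, and size $\sim N$ unless $N_1\sim N_2$. Its $H^c$ norm is thus $\les N^{\max(c,0)-a-b}$ if $N_1\sim N_2$, and $\les N^{c-\min(a,b,a+b)}$ otherwise. Both exponents are negative, and there are $O(\log 2N)$ terms for each dyadic $N$.
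\end{proof}

On the torus and on the plane alike, such a product $fg$ is the limit of the products of $f$ with mollifications of $g$. Consequently, its restriction to an open set depends only on the restrictions of $f$ and $g$, and $\phi(fg)=f(\phi g)$ for smooth cutoffs $\phi$.

\section{Bounds on the stochastic objects}\label{SEC:sto}

The next lemma contains all the information on the noise that we need.

\begin{lemma}\label{LEM:noise}
\textup{(i)} For each $L\ge1$, almost surely, $Y_L=Y$ and $Z_L=Z$ on $(-\frac L4,\frac L4)^2$.

\smallskip\noindent
\textup{(ii)} Given $0<\gamma<1$, there is $C>0$ such that, for all large $L$, the event
\[
\Om_L=\big\{\|Y_L\|_{\CC^{1-\gamma}}^2+\|Z_L\|_{\CC^{-\gamma}}\le C\log L\big\}
\]
satisfies $\PP(\Om_L^c)\le2L^{-2}$.

\smallskip\noindent
\textup{(iii)} Almost surely, $\jb{x}^{-\mu}e^{|Y|}\in L^\infty(\R^2)$ for every $\mu>0$.
\end{lemma}

\begin{proof}
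(i) Test against a function supported in $(-\frac L4,\frac L4)^2$. Since $G$ and $\varphi$ vanish for $|x|\ge\frac14$, the kernels of the resulting single and double Wiener integrals are supported in $Q_L$ and $Q_L\times Q_L$. The integrals against $\xi$ and $\xi_L$ are therefore equal almost surely. It remains to let the test function run through a countable dense set.

\smallskip\noindent
(ii) Since $G\in L^1(\R^2)$ and $\Dl G=\pm\delta_0+\varphi$, we have $|\widehat G(\zeta)|\les\jb{\zeta}^{-2}$. Any ball of radius $R\ge1$ contains $O(L^2R^2)$ points of the frequency lattice $\Lambda=L^{-1}\Z^2$. By the Wiener--It\^o isometry and Parseval's identity, for every $x$,
\[
\E|P_NY_L(x)|^2=L^{-2}\sum_{\zeta\in\Lambda}|\psi_N(\zeta)\widehat G(\zeta)|^2\les N^{-2}.
\]
The same bound holds for $\varphi*\xi_L$. In the same way,
\[
\E\big|P_N(\wick{|\nb Y_L|^2})(x)\big|^2\les L^{-4}\sum_{\substack{\zeta_1,\zeta_2\in\Lambda\\|\zeta_1+\zeta_2|\le2N}}\jb{\zeta_1}^{-2}\jb{\zeta_2}^{-2}\les(\log2N)^2 .
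\]
For the last step, note that $|\zeta_1|\le4N$ forces $|\zeta_2|\le6N$, so that each variable contributes one logarithm. If $|\zeta_1|>4N$, then $|\zeta_2|\sim|\zeta_1|$, and these terms contribute $\les N^2L^{-2}\sum_{|\zeta_1|>4N}|\zeta_1|^{-4}\les1$.

By hypercontractivity \cite[Chapter~5]{Jan}, a random variable $X$ in the $k$th Wiener chaos satisfies $\|X\|_{L^q(\PP)}\le(q-1)^{k/2}\|X\|_{L^2(\PP)}$ for $q\ge2$. Take $q=\log L$, with $L$ so large that $q\ge4/\gamma$. Then $(NL)^{2/q}\le e^2N^{\gamma/2}$, and \eqref{bern} and Fubini's theorem give
\begin{align*}
\big\|\|Y_L\|_{\CC^{1-\gamma}}\big\|_{L^q(\PP)}&\les\sum_NN^{1-\gamma}(NL)^{2/q}\,q^{1/2}N^{-1}\les q^{1/2},\\
\big\|\|Z_L\|_{\CC^{-\gamma}}\big\|_{L^q(\PP)}&\les\sum_NN^{-\gamma}(NL)^{2/q}\,q\log2N\les q .
\end{align*}
By Markov's inequality, a random variable exceeds $e^2$ times its $L^q(\PP)$ norm with probability at most $e^{-2q}=L^{-2}$. This proves (ii).

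\smallskip\noindent
(iii) By the Borel--Cantelli lemma, almost surely $\Om_L$ occurs for all large integers $L$. Together with (i), this gives $|Y(x)|\le C(\omega)\sqrt{\log(2+|x|)}$ on $\R^2$.
\end{proof}

\section{Stability estimates for the $L$-periodic equation}\label{SEC:stab}

This section is deterministic. Fix $T\ge1$ and $\frac32\le s<2$, and put
\begin{equation}\label{param}
\kk=\frac{2-s}6\in\Big(0,\frac1{12}\Big],\qquad \al=\frac1{1+2\kk}\ge1-2\kk .
\end{equation}
In this section only, $Y$ and $Z$ denote arbitrary real coefficients on $\T^2_L$, and $K\ge1$ is a number such that
\begin{equation}\label{K}
\|Y\|_{\CC^{1-\kk/2}}+\|Z\|_{\CC^{-\kk/2}}+\|e^{|Y|}\|_{L^\infty}+\|e^{-2Y}\|_{\CC^{3/4}}\le K .
\end{equation}
Define
\[
F(w)=-2\nb Y\cdot\nb w+Zw-\ld|e^{-Y}w|^{p-1}w,\qquad \RR(w)=i\dt w-\Dl w-F(w).
\]
We call $\RR(w)$ the residual of $w$, and we call $w$ a solution if $\RR(w)=0$. By Lemma~\ref{LEM:prod}, $F$ is continuous from $H^{3/2}$ to $H^{-\kk}$.

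Let $M\ge1$ and $0<\tau\le T$. We say that $w\in C_\tau H^{3/2}$ is \emph{$M$-admissible} on $[0,\tau]$ if $\RR(w)\in C_\tau H^{-\kk}$ and
\[
\|w\|_{C_\tau H^{3/2}}+\|e^{-Y}w\|_{C_\tau L^\infty}\le M .
\]
Such a function belongs to $C^1([0,\tau];H^{-1/2})$, and Lemma~\ref{LEM:prod} gives
\begin{equation}\label{Fbdd}
\|F(w)\|_{C_\tau H^{-\kk}}\les K .
\end{equation}
Throughout this section, implicit constants depend only on $p,\ld,s,T$, and $M$. They do not depend on $K$, $L$, or $\tau$.

\subsection{The $L^2$ estimate}

\begin{lemma}\label{LEM:L2}
Let $w_1$ and $w_2$ be $M$-admissible on $[0,\tau]$, with $\|\RR(w_1)-\RR(w_2)\|_{C_\tau H^{-\kk}}\le\eta$. Then, for $0\le t\le\tau$,
\[
\|w_1(t)-w_2(t)\|_{L^2}\les K^2\big(\|w_1(0)-w_2(0)\|_{L^2}+(t\eta)^\al\big).
\]
\end{lemma}

\begin{proof}
For $g\in H^{3/2}$, Lemma~\ref{LEM:prod} gives $\|e^{-2Y}g\|_{H^{1/2}}\les K\|g\|_{H^{3/2}}$. We claim that, in the duality between $H^{-1/2}$ and $H^{1/2}$,
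\begin{equation}\label{sym}
\Im\big(\Dl g-2\nb Y\cdot\nb g+Zg,\ e^{-2Y}g\big)=0 .
\end{equation}
If $Y$ and $Z$ are smooth, the pairing equals $\int e^{-2Y}(Z|g|^2-|\nb g|^2)\,dx$, which is real. By Lemma~\ref{LEM:prod} and the algebra property of $\CC^{3/4}$, the pairing depends continuously on $(Y,Z)\in\CC^{3/4}\times\CC^{-1/4}$. By \eqref{K}, the mollifications of $(Y,Z)$ converge in this space. This proves \eqref{sym}.

Put $r=w_1-w_2$, $u_j=e^{-Y}w_j$, and $m(t)=\|e^{-Y}r(t)\|_{L^2}^2$. We have
\[
m(t')-m(t)=\Re\big(r(t')-r(t),\ e^{-2Y}(r(t')+r(t))\big),
\]
where $r\in C^1([0,\tau];H^{-1/2})$ and $e^{-2Y}r\in C_\tau H^{1/2}$. Hence $m$ is $C^1$ and $m'=2\Im(i\dt r,e^{-2Y}r)$. By \eqref{sym}, this becomes
\[
m'=-2\ld\Im\big(|u_1|^{p-1}u_1-|u_2|^{p-1}u_2,\ u_1-u_2\big)+2\Im\big(\RR(w_1)-\RR(w_2),\ e^{-2Y}r\big).
\]
Since $|u_j|\le M$, the first term is at most $2p|\ld|M^{p-1}m$. For the second term we use
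\[
\|e^{-2Y}r\|_{H^\kk}\le\|e^{-2Y}r\|_{L^2}^{1-2\kk}\|e^{-2Y}r\|_{H^{1/2}}^{2\kk}\les(Km^{1/2})^{1-2\kk}K^{2\kk}=Km^{\frac12-\kk}.
\]
Therefore
\[
m'\les m+K\eta\,m^{\frac12-\kk},
\]
with no factor of $K$ in front of $m$. For $\eps>0$, the function $y=(m+\eps)^{\frac12+\kk}$ satisfies $y'\les y+K\eta$. Gronwall's inequality gives $y(t)\les y(0)+Kt\eta$. Letting $\eps\to0$ and raising to the power $\al$, we find
\[
m(t)^{1/2}\les m(0)^{1/2}+(Kt\eta)^\al .
\]
The lemma follows, since $K^{-1}\|r\|_{L^2}\le m^{1/2}\le K\|r\|_{L^2}$.
\end{proof}

\subsection{Propagation of regularity}

\begin{lemma}\label{LEM:reg}
Let $v$ be an $M$-admissible solution on $[0,\tau]$ with $\|v(0)\|_{H^2}\le M$. Then
\[
\sup_{0\le t\le\tau}\|v(t)\|_{H^{s+\kk}}\les K^5 .
\]
\end{lemma}

\begin{proof}
We first prove regularity in time. The constant function $t\mapsto v(0)$ is $M$-admissible. Its residual is $-\Dl v(0)-F(v(0))$, which is $O(K)$ in $H^{-\kk}$ by \eqref{Fbdd}. Comparing it with $v$ by Lemma~\ref{LEM:L2}, we get
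\[
\|v(h)-v(0)\|_{L^2}\les K^3h^\al,\qquad 0\le h\le\tau .
\]
The equation is autonomous, so $v(\cdot+h)$ and $v$ are both $M$-admissible solutions on $[0,\tau-h]$. A second application of Lemma~\ref{LEM:L2} gives
\begin{equation}\label{holder}
\|v(t+h)-v(t)\|_{L^2}\les K^5h^\al,\qquad 0\le t\le t+h\le\tau .
\end{equation}

We now pass to regularity in space. Fix $t\in[0,\tau]$ and a dyadic $N\ge2$, and take $h=N^{-2}$. If $t\le h$, then \eqref{holder} gives
\[
\|P_Nv(t)\|_{L^2}\les\|v(t)-v(0)\|_{L^2}+N^{-2}\|v(0)\|_{H^2}\les K^5h^\al .
\]
If $t>h$, we integrate the equation over $[t-h,t]$ and obtain
\[
h\Dl v(t)=i\big(v(t)-v(t-h)\big)+\Dl\int_{t-h}^t\big(v(t)-v(t')\big)dt'-\int_{t-h}^tF(v(t'))\,dt'.
\]
Apply $P_N$ to this identity. Since $hN^2=1$, the bounds \eqref{holder} and \eqref{Fbdd} yield
\[
\|P_Nv(t)\|_{L^2}\sim\|h\Dl P_Nv(t)\|_{L^2}\les K^5h^\al+KhN^\kk .
\]
In both cases, \eqref{param} gives $\|P_Nv(t)\|_{L^2}\les K^5N^{-2+4\kk}=K^5N^{-s-2\kk}$. This bound is trivial for $N=1$. Multiplying by $N^{s+\kk}$ and summing over $N$ completes the proof.
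\end{proof}

\subsection{Stability in $H^s$}

In the next statement, no quantitative bound is assumed on the exact solution at positive times.

\begin{proposition}\label{PROP:stab}
There is a constant $C_0=C_0(p,\ld,s,T,M)\ge M$ with the following property. Suppose that $f\in H^2$ and $w\in C_TH^{s+\kk}$, with $\RR(w)\in C_TH^{-\kk}$, satisfy
\begin{align}
\|f\|_{H^2}+\|w\|_{C_TH^{s+\kk}}+\|e^{-Y}w\|_{C_TL^\infty}&\le M,\label{hypM}\\
\|f-w(0)\|_{L^2}+\|\RR(w)\|_{C_TH^{-\kk}}&\le\eta,\label{hypeta}\\
C_0K^6\eta^{\kk/3}&<1.\label{small}
\end{align}
If $0<T'\le T$ and $v\in C_{T'}H^s$ is a solution with $v(0)=f$, then
\[
\|v-w\|_{C_{T'}H^s}\le C_0K^5\eta^{\kk/3}.
\]
\end{proposition}

\begin{proof}
Let $\theta=\kk/(s+\kk)$, so that $\|g\|_{H^s}\le\|g\|_{L^2}^\theta\|g\|_{H^{s+\kk}}^{1-\theta}$. Note that $\theta\ge\al\theta\ge\kk/3$, and that $\eta<1$ by \eqref{small}. At time zero we have
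\[
\|f-w(0)\|_{H^s}\le M\eta^{\kk/3}<K^{-1}.
\]
By continuity, there is a largest $\tau\in(0,T']$ such that $\|v-w\|_{C_\tau H^s}\le K^{-1}$. Sobolev's inequality and \eqref{K} bound $\|e^{-Y}(v-w)\|_{C_\tau L^\infty}$ by an absolute constant. Thus $v$ and $w$ are $(M+C)$-admissible on $[0,\tau]$, with $C$ absolute. Lemmas~\ref{LEM:L2} and~\ref{LEM:reg} now give, for $0\le t\le\tau$,
\[
\|v(t)-w(t)\|_{L^2}\les K^2\eta^\al,\qquad \|v(t)-w(t)\|_{H^{s+\kk}}\les K^5 .
\]
Interpolating, we obtain $\|v-w\|_{C_\tau H^s}\le C_1K^5\eta^{\kk/3}$, where $C_1$ depends only on $p,\ld,s,T,M$. Choose $C_0=\max(C_1,M)$. By \eqref{small}, the last bound is strictly smaller than $K^{-1}$, so $\tau=T'$.
\end{proof}

\begin{remark}\label{RMK:exist}
Theorem~\ref{THM:main} takes the periodic solution as given, but the same estimates also construct it. Assume \eqref{K}, \eqref{hypM}, and \eqref{hypeta}, and assume \eqref{small} with $(2K,2M,2\eta)$ in place of $(K,M,\eta)$. Then there is a unique solution $v\in C_TH^s$ with $v(0)=f$.

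Uniqueness follows from Lemma~\ref{LEM:L2}. For existence, let $Y_\eps,Z_\eps$ be mollifications of $Y,Z$, and let $F_\eps$ be the corresponding map. By Lemma~\ref{LEM:prod}, $F_\eps\to F$ in $H^{-\kk}$, uniformly on bounded subsets of $H^{3/2}$. For small $\eps$, Proposition~\ref{PROP:stab} therefore applies to the mollified equation with the constants $(2K,2M,2\eta)$. In the unknown $e^{-Y_\eps}v$, that equation is an NLS with a smooth potential. The classical local theory, based on $\||u|^{p-1}u\|_{H^2}\les\|u\|_{L^\infty}^{p-1}\|u\|_{H^2}$ for $p\ge2$, provides an $H^2$ solution $v_\eps$ with data $f$ which continues as long as it is bounded. By Proposition~\ref{PROP:stab} and Lemma~\ref{LEM:reg}, $v_\eps$ exists on $[0,T]$ and is bounded in $H^{s+\kk}$ uniformly in $\eps$. Finally, $\RR(v_\eps)=F_\eps(v_\eps)-F(v_\eps)\to0$ in $C_TH^{-\kk}$. Lemma~\ref{LEM:L2} and interpolation show that $v_\eps$ converges in $C_TH^s$, and the limit is a solution.
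\end{remark}

\section{Large torus limit of the dispersive Anderson model}\label{SEC:limit}

We return to the random objects of Subsection~\ref{SUB:main}. It suffices to prove convergence in $C_TH^s(U)$ for each integer $T\ge1$ and each $\frac32\le s<2$. Fix such $T$ and $s$, and let $\kk$ be as in \eqref{param}.

Let $\Om_L$ be the event of Lemma~\ref{LEM:noise}~(ii) with $\gamma=\kk/2$. Note that
\[
\|e^{-2Y_L}\|_{\CC^{3/4}}\les e^{2\|Y_L\|_{L^\infty}}\big(1+\|Y_L\|_{\CC^{3/4}}\big).
\]
Hence, on $\Om_L$ and for large $L$, the pair $(Y_L,Z_L)$ satisfies \eqref{K} with the deterministic constant
\begin{equation}\label{KL}
K_L=e^{C\sqrt{\log L}}=L^{o(1)} .
\end{equation}
For integers $n\ge1$, define
\[
\Sigma_n=\Big\{\|v\|_{C_TH^{s+\kk}(\R^2)}+\|\jb{x}^{1/n}v\|_{C_TL^2(\R^2)}+\|e^{-Y}v\|_{L^\infty([0,T]\times\R^2)}\le n\Big\}.
\]
These events increase with $n$ and do not depend on $L$. Since $s+\kk<2$, property \eqref{classv}, Sobolev's inequality, and Lemma~\ref{LEM:noise}~(iii) show that $\PP(\Sigma_n)\to1$. From now on, implicit constants may also depend on $n$, $\mu_0$, and $v_0$.

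\subsection{The approximate $L$-periodic solution}

Fix $\chi\in C_c^\infty((-\frac14,\frac14)^2)$ with $0\le\chi\le1$ and $\chi(x)=1$ for $|x|\le\frac18$. Set
\[
\chi_L=\chi(\cdot/L),\qquad w_L=\Pi_L(\chi_Lv).
\]
We write $\RR_L$ for the residual associated with the coefficients $(Y_L,Z_L)$.

\begin{lemma}\label{LEM:approx}
Let $\beta=\min(\frac1n,\frac{\mu_0-1}2)$. For large $L$, almost surely on $\Sigma_n\cap\Om_L$,
\begin{align}
\|\Pi_Lv_0\|_{H^2}+\|w_L\|_{C_TH^{s+\kk}}+\|e^{-Y_L}w_L\|_{C_TL^\infty}&\les1,\label{app1}\\
\|\Pi_Lv_0-w_L(0)\|_{L^2}+\|\RR_L(w_L)\|_{C_TH^{-\kk}}&\les K_LL^{-\beta}.\label{app2}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{LEM:noise}~(i), $(Y_L,Z_L)=(Y,Z)$ on a neighborhood of the support of $\chi_L$. In particular, $e^{-Y_L}w_L=\chi_Le^{-Y}v$ on $Q_L$, which bounds the third term in \eqref{app1}. The second term is bounded by \eqref{transfer}, and the first by \eqref{per} applied to $(1-\Dl)v_0$.

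The function $1-\chi_L$ vanishes for $|x|\le L/8$. Hence \eqref{per} with $\nu=(1+\mu_0)/2$ gives
\[
\|\Pi_Lv_0-w_L(0)\|_{L^2}\les\|\jb{x}^\nu(1-\chi_L)v_0\|_{L^2(\R^2)}\les L^{-(\mu_0-1)/2}.
\]

To compute the residual, we multiply \eqref{DAM} by $\chi_L$ and use again that the coefficients agree near the support of $\chi_L$. We find
\begin{align*}
\RR_L(w_L)&=-\Pi_L\big(2\nb\chi_L\cdot\nb v+v\Dl\chi_L\big)+2\nb Y_L\cdot\Pi_L(v\nb\chi_L)\\
&\quad+\ld\,\Pi_L\big((\chi_L^p-\chi_L)|e^{-Y}v|^{p-1}v\big).
\end{align*}
All three terms are continuous in time with values in $H^{-\kk}$. The first is $O(L^{-1})$ in $C_TL^2$. By Lemma~\ref{LEM:prod} and \eqref{transfer}, the norm of the second in $C_TH^{-\kk}$ is
\[
\les\|\nb Y_L\|_{\CC^{-\kk/2}}\|\Pi_L(v\nb\chi_L)\|_{C_TH^1}\les K_LL^{-1}.
\]
The third is $O(L^{-1/n})$ in $C_TL^2$ by the definition of $\Sigma_n$, because $\chi_L^p-\chi_L$ is bounded and supported in $Q_L\cap\{|x|\ge L/8\}$. This proves \eqref{app2}.
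\end{proof}

\subsection{Convergence of the $L$-periodic solutions}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
Fix $n$. By Lemma~\ref{LEM:approx}, on $\Sigma_n\cap\Om_L$ the functions $f=\Pi_Lv_0$ and $w=w_L$ satisfy \eqref{hypM} and \eqref{hypeta}, with $M$ independent of $L$ and $\eta=CK_LL^{-\beta}$. By \eqref{KL},
\[
C_0K_L^6\eta^{\kk/3}=L^{-\beta\kk/3+o(1)} .
\]
Thus \eqref{small}, and also the stronger condition in Remark~\ref{RMK:exist}, holds for large $L$. Proposition~\ref{PROP:stab} provides a deterministic $L_n$ such that, for every $L\ge L_n$,
\begin{equation}\label{rate}
\|v_L-w_L\|_{C_TH^s(\T_L^2)}\le L^{-\beta\kk/4}\qquad\text{almost surely on }\Sigma_n\cap\Om_L .
\end{equation}

Choose $\phi\in C_c^\infty(\R^2)$ equal to $1$ on $U$. For large $L$, its support lies in $\{|x|\le L/8\}$, where $w_L=v$. By \eqref{transfer} and \eqref{rate}, almost surely on $\Sigma_n\cap\Om_L$,
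\begin{equation}\label{local}
\|v_L-v\|_{C_TH^s(U)}\le\|\phi(v_L-w_L)\|_{C_TH^s(\R^2)}\les_U L^{-\beta\kk/4}.
\end{equation}
Since $\PP(\Om_L^c)\le2L^{-2}$, it follows that for every $\delta>0$,
\[
\limsup_{L\to\infty}\PP\big(\|v_L-v\|_{C_TH^s(U)}>\delta\big)\le\PP(\Sigma_n^c).
\]
Letting $n\to\infty$ proves the convergence in probability.

Finally, almost every $\omega$ belongs to some $\Sigma_n$ and, by the Borel--Cantelli lemma, to $\Om_L$ for all large integers $L$. After discarding countably many null sets, \eqref{local} gives the almost sure convergence along the integers.
\end{proof}

\end{document}
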